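\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar{\partial}}}
\DeclareMathOperator{\ind}{ind}

\title{A numerical K\"ahler criterion for pluriclosed fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact non-K\"ahler manifold of complex dimension at most four with a pluriclosed metric satisfies $1-h^{0,1}+h^{0,2}\leq h^{2,0}$, and that this fails in every higher dimension. As an application, a simply connected compact pluriclosed fourfold is K\"ahler if and only if $h^{0,1}=0$ and $h^{2,0}=h^{0,2}$, or equivalently, if and only if its Aeppli cohomology vanishes in degree one.
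\end{abstract}

\maketitle

\section*{Introduction}
A Hermitian metric $\omega$ on a compact complex manifold $X$ is called pluriclosed if $\del\delbar\omega=0$. Every compact complex surface has such a metric \cite{Ga}, and it has a K\"ahler metric exactly when $b_1$ is even \cite{Mi,Si,Bu,La}. This parity condition can be expressed through the Bott-Chern and Aeppli groups
\[
H^{p,0}_{BC}(X):=\ker d\cap A^{p,0}\qquad\text{and}\qquad H_A^{1,0}(X):=\frac{\ker\del\delbar\cap A^{1,0}}{\del A^{0,0}},
\]
where $A^{p,q}$ is the space of smooth $(p,q)$-forms: on a surface, it says that $h_A^{1,0}=h_{BC}^{1,0}$. It is natural to ask whether cohomology in low degrees still detects the K\"ahler manifolds among the pluriclosed ones in higher dimension.

G.~Ren and K.~Tang \cite{RT} have recently answered this for threefolds: a compact pluriclosed threefold is K\"ahler if and only if $h_A^{1,0}=h_{BC}^{1,0}$. Their work uses that $\omega^{n-2}$ is $\del\delbar$-closed, which in general fails for $n=\dim X\geq 4$. In arbitrary dimension, S.~Chen and F.~Zheng \cite{CZ1,CZ2} have shown that a pluriclosed manifold is K\"ahler if it also has a balanced metric (see also \cite{CM}) or a taming symplectic form. These hypotheses are not conditions on cohomology numbers. In this note we obtain a numerical criterion in dimension four. All manifolds are assumed connected.

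\begin{thmintro}\label{thm:main}
Let $X$ be a compact complex manifold of dimension $n\leq 4$ which has a pluriclosed metric but no K\"ahler metric. Then
\begin{equation}\label{eq:main}
1-h^{0,1}(X)+h^{0,2}(X)\leq h^{2,0}_{BC}(X).
\end{equation}
\end{thmintro}

The right hand side is at most $h^{2,0}(X)$. This settles the question for simply connected fourfolds, and more generally:

\begin{corintro}\label{cor:criterion}
Let $X$ be a compact pluriclosed fourfold without non-zero closed holomorphic $1$-forms, for instance one with $b_1(X)\leq 1$. The following are equivalent:
\begin{enumerate}
\item $X$ is K\"ahler.
\item $h^{0,1}(X)=0$ and $h^{2,0}(X)=h^{0,2}(X)$.
\item $H_A^{1,0}(X)=0$.
\end{enumerate}
\end{corintro}

Further, we obtain a four-dimensional counterpart of Siu's theorem that K3 surfaces are K\"ahler:

\begin{corintro}\label{cor:siu}
Let $X$ be a compact pluriclosed fourfold with $H^1(X,\cO_X)=0$. Then $X$ is K\"ahler, or it carries a closed holomorphic $2$-form $\sigma\neq 0$ with $\sigma\wedge\sigma=0$. In particular, $X$ is K\"ahler if $H^0(X,\Omega_X^2)$ is spanned by a symplectic form, and projective if $H^0(X,\Omega^2_X)=0$.
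\end{corintro}

The same method covers some fourfolds with holomorphic $1$-forms:

\begin{thmintro}\label{thm:albanese}
Let $X$ be a compact pluriclosed fourfold with a closed semipositive $(1,1)$-form $\eta$ such that $\eta^3\not\equiv 0$, for instance one of Albanese dimension at least three. Then $X$ is K\"ahler if and only if $h_A^{1,0}(X)=h_{BC}^{1,0}(X)$.
\end{thmintro}

Finally, the bound on the dimension in Theorem \ref{thm:main} is optimal, and the condition on $2$-forms in Corollary \ref{cor:criterion} cannot be dropped:

\begin{thmintro}\label{thm:examples}
\leavevmode
\begin{enumerate}
\item For every $n\geq 5$, some compact non-K\"ahler pluriclosed $n$-fold violates \eqref{eq:main}.
\item There is a simply connected compact non-K\"ahler pluriclosed fourfold with $h^{0,1}=0$.
\end{enumerate}
\end{thmintro}

We do not answer the question above in full. Whether $h_A^{1,0}=h_{BC}^{1,0}$ forces a pluriclosed manifold to be K\"ahler is left open for $n\geq5$, and for fourfolds whose closed holomorphic $1$-forms have generic rank one or two.

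The idea of multiplying the torsion by an unknown function, so as to get an elliptic equation expressing that a $3$-form is primitive, is due to Ren and Tang \cite[Section 5]{RT}. What is new here is an integral identity in dimension four which does not need $\del\delbar\omega^2=0$. It holds for all $\del$-closed $(2,0)$-forms, exact or not, and this makes the truncated Euler characteristic in \eqref{eq:main} appear as an index. The identity is related to the K\"ahler identities for pluriclosed metrics studied by Cavalcanti \cite{Ca}, but we prove it directly.

\section*{Proofs of the main results}

\subsection*{Preliminaries}
Replacing $X$ by $X\times\PP^{4-n}$ changes neither the numbers in \eqref{eq:main} nor the hypotheses of Theorem \ref{thm:main}. Until the last subsection, we therefore fix a compact fourfold $X$ and a pluriclosed metric $\omega$ on it. Norms and adjoints are taken with respect to $\omega$, and $\Lambda$ denotes the adjoint of $\omega\wedge\,\cdot\,$.

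The metric $\omega$ is called Hermitian-symplectic if it is the $(1,1)$-part of a closed real $2$-form $\omega+\beta+\bar\beta$. Equivalently, there is $\beta\in A^{2,0}$ with
\begin{equation}\label{eq:HS}
\del\beta=0\qquad\text{and}\qquad\delbar\beta+\del\omega=0.
\end{equation}
We will use the recent solution of a problem of Streets and Tian \cite[Question 1.7]{ST}:

\begin{thm}[Chen-Zheng \cite{CZ2}]\label{thm:CZ}
A compact complex manifold with a Hermitian-symplectic metric admits a K\"ahler metric.
\end{thm}

The complex $(A^{\bullet,0},\del)$ is conjugate to the Dolbeault complex of $\cO_X$. In particular, it is elliptic, and there are orthogonal decompositions
\begin{equation}\label{eq:hodge}
A^{p,0}=\cH^p\oplus\del A^{p-1,0}\oplus\del^*A^{p+1,0},\qquad\dim\cH^p=h^{0,p},
\end{equation}
where $\cH^p=\ker\del\cap\ker\del^*$. They extend to the Sobolev completions.

Let $E\subseteq H_{BC}^{2,0}(X)$ be the space of holomorphic $2$-forms lying in $\del A^{1,0}$. The map $[a]\mapsto\del a$ sends $H_A^{1,0}(X)$ onto $E$, and its kernel is $H^1(A^{\bullet,0},\del)$. Moreover, $E$ is the kernel of $H^{2,0}_{BC}(X)\to H^2(A^{\bullet,0},\del)$. Hence
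\begin{equation}\label{eq:E}
h_A^{1,0}=h^{0,1}+\dim E\qquad\text{and}\qquad h_{BC}^{2,0}\leq h^{0,2}+\dim E.
\end{equation}
If $X$ is K\"ahler, then $E=0$ and $h_A^{1,0}=h^{0,1}=h_{BC}^{1,0}$.

\subsection*{An integral identity}
On $A^{2,1}$, consider the Hermitian form
\[
Q(U,U'):=i\int_XU\wedge\overline{U'}\wedge\omega.
\]
If $\Lambda U=0$, Weil's formula for the Hodge star of a primitive form \cite[Prop.~1.2.31]{Hu} reads $*\bar U=-i\,\omega\wedge\bar U$. Thus
\begin{equation}\label{eq:HR}
Q(U,U)=-\|U\|_{L^2}^2\qquad\text{whenever }\Lambda U=0.
\end{equation}
For a complex valued function $f$ and a form $b\in A^{2,0}$, put
\[
W(f,b):=\delbar b+f\,\del\omega+\tfrac12\,\del f\wedge\omega\in A^{2,1}.
\]
When $\del b=0$, the form $Q$ has the opposite sign on $W(f,b)$:

\begin{lem}\label{lem:identity}
If $\del b=0$, then $W=W(f,b)$ satisfies
\[
Q(W,W)=\frac1{12}\int_Xi\,\del f\wedge\delbar\bar f\wedge\omega^3+\frac16\int_Xi\,\del\bar f\wedge\delbar f\wedge\omega^3.
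\]
In particular, $Q(W,W)\geq0$, with equality if and only if $f$ is constant.
\end{lem}

\begin{proof}
Write $W=\delbar b+V$ with $V:=f\,\del\omega+\frac12\del f\wedge\omega$. We compute the three contributions to $Q(W,W)$ separately.

Since $\del b=0$ and $\delbar\bar b=0$, we have $\del\delbar(b\wedge\bar b)=-\delbar b\wedge\del\bar b$. By Stokes' theorem,
\[
Q(\delbar b,\delbar b)=-i\int_Xb\wedge\bar b\wedge\del\delbar\omega=0.
\]
Next, $V\wedge\omega=\frac12\del(f\omega^2)$, and so
\[
Q(V,\delbar b)=\frac i2\int_X\del(f\omega^2)\wedge\del\bar b=0.
\]

It remains to compute $Q(V,V)$. Put $\Gamma:=\omega^3$. Then $\del\Gamma=3\,\omega^2\wedge\del\omega$ and, as $\omega$ is pluriclosed, $\del\delbar\Gamma=6\,\omega\wedge\del\omega\wedge\delbar\omega$. Expanding the product gives
\[
V\wedge\bar V\wedge\omega=\tfrac16\Big(|f|^2\,\del\delbar\Gamma+\bar f\,\del f\wedge\delbar\Gamma-f\,\delbar\bar f\wedge\del\Gamma\Big)+\tfrac14\,\del f\wedge\delbar\bar f\wedge\Gamma.
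\]
We have $\int_X|f|^2\,\del\delbar\Gamma=-\int_X(\bar f\,\del f+f\,\del\bar f)\wedge\delbar\Gamma$. Therefore the expression in the large parentheses integrates to
\begin{align*}
-\int_Xf\,\big(\del\bar f\wedge\delbar\Gamma+\delbar\bar f\wedge\del\Gamma\big)&=-\int_Xf\,d\bar f\wedge d\Gamma=-\int_Xdf\wedge d\bar f\wedge\Gamma\\
&=\int_X\big(\del\bar f\wedge\delbar f-\del f\wedge\delbar\bar f\big)\wedge\Gamma.
\end{align*}
As $\frac14-\frac16=\frac1{12}$, the formula follows. Its two integrals are positive multiples of $\|\del f\|_{L^2}^2$ and $\|\delbar f\|_{L^2}^2$, which gives the last assertion.
\end{proof}

For Theorem \ref{thm:albanese} we also need:

\begin{lem}\label{lem:orthogonal}
If $b\in\del A^{1,0}$ and $U\in A^{2,1}$ is $d$-closed, then $Q(W(f,b),U)=0$.
\end{lem}

\begin{proof}
For $b=\del a$, we have
\[
Q(W(f,b),U)=i\int_X\delbar\del a\wedge\omega\wedge\bar U+\frac i2\int_X\del(f\omega^2)\wedge\bar U.
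\]
Since $\del\bar U=\delbar\bar U=0$, also $\del\delbar(\omega\wedge\bar U)=0$. Both integrals vanish by Stokes' theorem.
\end{proof}

\subsection*{The index}
Let $\cD$ be the Hilbert space of pairs $(f,b)$ consisting of a function and a $(2,0)$-form, both of Sobolev class $H^1$, with $\del b=0$. Let $\cD_0\subseteq\cD$ be the closed subspace on which $b$ is $L^2$-orthogonal to $\cH^2$. It has codimension $h^{0,2}$. Define
\[
P:\cD\longrightarrow L^2(X,\Lambda^{1,0}),\qquad P(f,b):=\Lambda W(f,b).
\]

\begin{lem}\label{lem:index}
The operator $P$ is Fredholm, with
\[
\ind P=1-h^{0,1}+h^{0,2}\qquad\text{and}\qquad\ind P|_{\cD_0}=1-h^{0,1}.
\]
If $(f,b)\in\cD$ and $P(f,b)$ is smooth, then $f$ and $b$ are smooth.
\end{lem}

\begin{proof}
In dimension four, $\Lambda(\del f\wedge\omega)=3\,\del f$. Further, $\Lambda b=0$ for reasons of bidegree, and on any Hermitian manifold the operator $[\Lambda,\delbar]+i\del^*$ has order zero \cite[Ch.~VI, \S6]{De}. Hence $P=P_0+K$, where $K$ has order zero and
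\[
P_0(f,b):=\tfrac32\,\del f-i\,\del^*b.
\]
The two summands of $P_0(f,b)$ are orthogonal, so $\ker P_0=\C\oplus\cH^2$. By \eqref{eq:hodge}, every $\del^*$-exact $(1,0)$-form is $\del^*$ of a $\del$-closed form, so the image of $P_0$ is the orthogonal complement of $\cH^1$. Thus $P_0$ is Fredholm of index $1+h^{0,2}-h^{0,1}$. By Rellich's lemma $K$ is compact, and $P$ has the same index. Restricting to $\cD_0$ lowers the index by $h^{0,2}$.

For the regularity statement, it suffices to show that the first order operator $(f,b)\mapsto(P(f,b),\del b)$ has injective symbol. Let $\xi\neq0$ be the $(1,0)$-part of a real covector and let $\iota$ be the adjoint of $\xi\wedge\,\cdot\,$. An element in the kernel of the symbol satisfies $\xi\wedge b=0$ and $f\xi=c\,\iota b$ for a fixed constant $c\neq0$. Since $\iota b$ is orthogonal to $\xi$, we get $f=0$ and $\iota b=0$. Then $|\xi|^2b=\iota(\xi\wedge b)+\xi\wedge\iota b=0$.
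\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(f,b)\in\ker P$. This pair is smooth by Lemma \ref{lem:index}. For $W=W(f,b)$, Lemma \ref{lem:identity} and \eqref{eq:HR} give
\[
0\leq Q(W,W)=-\|W\|_{L^2}^2.
\]
So $f$ is constant and $W=0$, that is,
\[
\delbar b+f\,\del\omega=0.
\]
If $f\neq0$, then $\beta:=b/f$ solves \eqref{eq:HS}, and $X$ is K\"ahler by Theorem \ref{thm:CZ}, contrary to assumption. Thus $f=0$ and $b$ is a closed holomorphic $2$-form. We conclude that
\[
h_{BC}^{2,0}\geq\dim\ker P\geq\ind P=1-h^{0,1}+h^{0,2}.\qedhere
\]
\end{proof}

\begin{rem}
Theorem \ref{thm:CZ} enters only in the last step. Independently of it, the proof shows that on a compact fourfold violating \eqref{eq:main}, every pluriclosed metric is Hermitian-symplectic.
\end{rem}

\subsection*{K\"ahler criteria}
Combining \eqref{eq:main} with \eqref{eq:E}, we see that a non-K\"ahler $X$ satisfies
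\begin{equation}\label{eq:aeppli}
h_A^{1,0}=h^{0,1}+\dim E\geq1.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
The real and imaginary parts of a non-zero closed holomorphic $1$-form are linearly independent in de Rham cohomology, since pluriharmonic functions on $X$ are constant. So $b_1\leq1$ does imply the hypothesis $h_{BC}^{1,0}=0$.

If $X$ is K\"ahler, then $h_A^{1,0}=h^{0,1}=h_{BC}^{1,0}=0$ and $h^{2,0}=h^{0,2}$. If it is not, then (2) is excluded by \eqref{eq:main} and (3) by \eqref{eq:aeppli}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:siu}]
If $X$ is not K\"ahler, \eqref{eq:aeppli} provides a holomorphic form $\sigma=\del a\neq0$. It is closed, and
\[
\int_X\sigma^2\wedge\bar\sigma^2=\int_X\del\big(a\wedge\sigma\wedge\bar\sigma^2\big)=0,
\]
so $\sigma^2=0$. No such form exists in either of the two special cases. In the second one, $X$ is then a K\"ahler manifold with $h^{2,0}=0$, hence projective by Kodaira's embedding theorem.
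\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:albanese}]
We have already noted that the equality holds on K\"ahler manifolds. Assume that $X$ is not K\"ahler. For $0\neq\alpha\in H^{1,0}_{BC}(X)$, the form $\alpha\wedge\eta$ is closed and
\[
Q(\alpha\wedge\eta,\alpha\wedge\eta)=\int_Xi\,\alpha\wedge\bar\alpha\wedge\eta^2\wedge\omega>0.
\]
Indeed, the integrand is non-negative, and it is positive on the non-empty open set where $\alpha\neq0$ and $\eta$ has rank at least three. Thus $\cU:=H_{BC}^{1,0}(X)\wedge\eta$ has dimension $h_{BC}^{1,0}$, and $Q$ is positive definite on it. By Lemma \ref{lem:index}, the operator
\[
P':\cD_0\oplus\cU\longrightarrow L^2(X,\Lambda^{1,0}),\qquad(f,b,U)\longmapsto\Lambda\big(W(f,b)+U\big)
\]
is Fredholm of index $1-h^{0,1}+h_{BC}^{1,0}$, and its kernel consists of smooth forms.

Let $(f,b,U)\in\ker P'$ and $W=W(f,b)$. Then $b\in\del A^{1,0}$ by \eqref{eq:hodge}, so Lemma \ref{lem:orthogonal} and \eqref{eq:HR} yield
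\[
Q(W,W)+Q(U,U)=-\|W+U\|_{L^2}^2.
\]
By Lemma \ref{lem:identity}, this forces $U=0$, $W=0$ and $f$ constant. As in the proof of Theorem \ref{thm:main}, we get $f=0$ and hence $b\in E$. Therefore $\dim E\geq\ind P'$, which by \eqref{eq:E} says that $h_A^{1,0}\geq h_{BC}^{1,0}+1$.
\end{proof}

\subsection*{Examples}
We now prove Theorem \ref{thm:examples}. Its second part uses torus bundles over K3 surfaces, in the spirit of \cite{GP,GGP}, with a curvature form whose $(2,0)$-part is non-zero.

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(1) Let $H$ be a primary Hopf surface and $C$ an elliptic curve, and put $X:=H\times H\times C\times\PP^{n-5}$. A product of pluriclosed metrics is pluriclosed, and $X$ is not K\"ahler because $H$ is not. We have $h^{0,1}(H)=1$ and $h^{0,2}(H)=h^{1,0}(H)=h^{2,0}(H)=0$. By the K\"unneth formula,
\[
\sum_qh^{0,q}(X)\,t^q=(1+t)^3\qquad\text{and}\qquad\sum_ph^{p,0}(X)\,t^p=1+t.
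\]
So the left hand side of \eqref{eq:main} is $1$ and the right hand side is $0$.

(2) Let $e_j,f_j$ for $j=1,2,3$ be standard bases of three mutually orthogonal hyperbolic planes in the K3 lattice. Put
\[
u:=e_1+3f_1,\qquad v:=e_2+f_2,\qquad x:=\tfrac13u+e_3+\tfrac23f_3.
\]
Then $x^2=v^2=u\cdot x=2$, $u^2=6$ and $x\cdot v=u\cdot v=0$. By surjectivity of the period map \cite[Ch.~VIII]{BHPV}, there is a marked K3 surface $S$ with a holomorphic $2$-form $\sigma$ in the class $x+iv$. The class $u-x$ is orthogonal to $x$ and $v$, so it contains a closed real $(1,1)$-form $\gamma$, and
\begin{equation}\label{eq:volumes}
\int_S\gamma^2=4=\int_S\sigma\wedge\bar\sigma.
\end{equation}

Let $\pi:Y\to S$ be the principal $T^2$-bundle with Euler classes $u$ and $v$. These classes span a primitive sublattice, so $Y$ is simply connected. Choose a connection, written as a complex $1$-form $\theta$, with $d\theta=\sigma+\gamma$. As $d\theta$ has no $(0,2)$-part, there is a complex structure on $Y$ for which $\pi$ is a holomorphic principal elliptic bundle and $\theta$ has type $(1,0)$. We have $\del\theta=\sigma$ and $\delbar\theta=\gamma$, whence
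\[
i\del\delbar(i\,\theta\wedge\bar\theta)=\sigma\wedge\bar\sigma-\gamma^2.
\]
Let $\kappa$ be a K\"ahler form on $S$. By \eqref{eq:volumes}, there is a real function $h$ on $S$ with $i\del\delbar h\wedge\kappa=\gamma^2-\sigma\wedge\bar\sigma$, and after adding a constant we may assume $h>0$. Then $i\,\theta\wedge\bar\theta+h\kappa$ is a pluriclosed metric on $Y$. The holomorphic form $\sigma=\del\theta$ is non-zero and $\del$-exact, so $Y$ is not K\"ahler.

Finally, $R^1\pi_*\cO_Y$ is freely generated by the fibrewise class of $\bar\theta$, and the Leray sequence reads
\[
0=H^1(S,\cO_S)\longrightarrow H^1(Y,\cO_Y)\longrightarrow\C\cdot[\bar\theta]\longrightarrow H^2(S,\cO_S).
\]
The last map sends $[\bar\theta]$ to the class of $\delbar\bar\theta=\bar\sigma$, which is non-zero. Hence $H^1(Y,\cO_Y)=0$, and $X:=Y\times\PP^1$ has the required properties.
\end{proof}

\begin{rem}
Equality occurs in \eqref{eq:main} in dimension four. For example, if $H$ is a primary Hopf surface and $Z$ is any compact K\"ahler surface, both sides equal $h^{2,0}(Z)$ for $X=H\times Z$.
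\end{rem}

\end{document}
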